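# Phase coherence induced by arbitrarily correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Kuramoto model in which each oscillator attracts or repels all the others and the mean coupling is zero. Hong, O'Keeffe, and Strogatz found two ways of correlating the couplings with Lorentzian frequencies that make such a population coherent. We prove that, when the frequencies have a finite mean, every correlation does so. This moment condition is sharp. If some mixed moment of coupling and frequency is nonzero, coherent states exist at all sufficiently strong couplings, with order parameter $R$ tending to 1. We also prove that large finite populations started from random phases become coherent in a time of order $\ln N$. Whenever coupling and frequency have nonzero covariance, and in both original examples, they come arbitrarily close to $R=1$ at strong coupling.

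## Introduction

Large populations of oscillators can settle on a common rhythm although no two members share a natural frequency. The Kuramoto model [1] is the standard setting for this transition. In its original form all interactions are attractive, and coherence appears when the attraction outweighs the spread of frequencies.

Here we examine a version with no net attraction:

$$
\frac{d\phi_i}{dt}=\omega_i+\frac KN\sum_{j=1}^N\xi_j\sin(\phi_j-\phi_i),\qquad i=1,\dots,N. \tag{1}
$$

Oscillator $j$ attracts the others if $\xi_j>0$ and repels them if $\xi_j<0$. After a rescaling of time, increasing $K>0$ is the same as decreasing the frequency width $\gamma=1/K$.

When the couplings have zero mean and are independent of the frequencies, there is no coherent state [2]. Hong, O'Keeffe, and Strogatz [3] discovered that correlations change this conclusion. In our units they took $g(\omega)=1/[\pi(1+\omega^2)]$ and

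$$
\xi=\operatorname{sgn}(1-|\omega|)\qquad\text{or}\qquad \xi=-\operatorname{sgn}\omega . \tag{2}
$$

Self-consistency calculations and simulations gave a stationary coherent state for $\gamma<1/2$ in the first (symmetric) case, and a traveling wave for $\gamma<1/4$ in the second (asymmetric) case.

The symmetric example was later extended to any fraction of attractive oscillators [4], and Hong and Martens analyzed a model with two frequencies and two couplings [5]. For couplings placed outside the sum, Iatsenko *et al.* [6] had derived self-consistency equations for a general joint distribution. They also gave an example in which correlation destabilizes incoherence at negative mean coupling. Identical oscillators with arbitrary weights are classified in Ref. [7].

These studies show that certain correlations produce coherence, and they leave three questions. Exactly which correlations do so? How coherent can the population become? And does a finite population reach coherence by itself, starting from random phases?

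We assume that $|\xi_j|\le1$ and that the empirical distribution of the pairs $(\omega_j,\xi_j)$ converges weakly as $N\to\infty$. This covers the deterministic sampling of Ref. [3] and almost every realization of independent sampling. Brackets denote averages over the limiting distribution, which need not have a density or any symmetry. Throughout,

$$\langle\xi\rangle=0 .$$

We call the disorder *correlated* if the conditional mean $\langle\xi|\omega\rangle$ is not almost surely zero. For $\xi=\pm1$, this means precisely that $\xi$ and $\omega$ are not independent.

Put $m_k=\langle\xi\omega^k\rangle$. The correlation has *order* $n$ if $\langle|\omega|^n\rangle<\infty$ and $m_n$ is the first nonzero $m_k$. The generic case is $n=1$. If the frequencies have exponentially decaying tails, every correlation has a finite order, because $\langle\xi e^{i\omega t}\rangle$ is then analytic in $t$ and not identically zero.

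## Arbitrarily Correlated Disorder

As in Ref. [3], we use the order parameters

$$
Z=\frac1N\sum_je^{i\phi_j},\qquad W=\frac1N\sum_j\xi_je^{i\phi_j},
$$

with $R=|Z|$ and $S=|W|$. Equation (1) becomes $\dot\phi_i=\omega_i+K\operatorname{Im}(We^{-i\phi_i})$.

In this section and the next, $N=\infty$. A *coherent state* has $W=Se^{i\Omega t}$ with constant $S>0$. In the rotating frame, its locked oscillators sit at their stable fixed points and its drifters have their stationary density. Traveling waves are included.

**Result 1.** *Suppose $\langle|\omega|\rangle<\infty$. If the disorder is correlated, there is an unbounded open set of $K$ on which incoherence is linearly unstable and a coherent state exists. Otherwise neither occurs at any $K$. The hypothesis cannot be weakened to $\langle|\omega|^p\rangle<\infty$ for all $0<p<1$.*

### Instability of incoherence

Near incoherence, the mean $z$ of $e^{i\phi}$ among oscillators with given $(\omega,\xi)$ obeys $\dot z=i\omega z+KW/2$, where $W=\langle\xi z\rangle$. As in Refs. [6, 8], growing modes correspond to solutions of

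$$
\frac K2F(\lambda)=1,\qquad F(\lambda)=\Big\langle\frac{\xi}{\lambda-i\omega}\Big\rangle,\qquad \operatorname{Re}\lambda>0. \tag{3}
$$

The function $F$ is the Laplace transform of $\langle\xi e^{i\omega t}\rangle$. By uniqueness of Laplace and Fourier transforms, it vanishes identically exactly when the disorder is uncorrelated.

Suppose then that $F\not\equiv0$. Since $\langle\xi\rangle=0$, dominated convergence gives

$$
\lambda^2F(\lambda)=\Big\langle\frac{i\xi\omega\lambda}{\lambda-i\omega}\Big\rangle\longrightarrow im_1 \tag{4}
$$

as $\lambda\to\infty$ in any sector $|\arg\lambda|\le\theta<\pi/2$.

If $m_1\ne0$, then $\frac K2F(\sqrt K x)\to im_1/(2x^2)$ locally uniformly in $\operatorname{Re}x>0$. The limit equals 1 at a point with $\arg x=\pm\pi/4$. By Hurwitz's theorem, Eq. (3) has a root for all large $K$.

If $m_1=0$, suppose that Eq. (3) has no root for any $K>K_0$. Then $F$ omits the interval $(0,2/K_0)$. By the open mapping theorem it omits 0 as well. On the half-plane $\operatorname{Re}\lambda>K_0/2$ we have $|F|<2/K_0$, so there $F$ omits all of $[0,\infty)$.

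Consequently $(-F)^{-1/2}$ is analytic on that half-plane and has positive real part. By the Schwarz lemma, such a function grows at most linearly along the real axis. Hence $|F(\lambda)|\ge \text{const}/\lambda^2$ for large real $\lambda$, which contradicts Eq. (4).

The set of unstable $K$ is therefore unbounded. It is open because $F$ is an open map.

### Coherent states

For $\operatorname{Re}x>0$ let

$$
b(x)=\sqrt{x^2+1}-x=\frac1\pi\int_{-1}^1\frac{\sqrt{1-u^2}}{x+iu}\,du, \tag{5}
$$

and extend $b$ continuously to the imaginary axis. Then $|b(x)|\le\min(1,1/|x|)$, and $|b(iy)|=1$ for $|y|\le1$.

Write $s=KS$. In a coherent state, the mean of $e^{i(\phi-\Omega t)}$ at frequency $\omega$ is $b(i(\Omega-\omega)/s)$, for locked and drifting oscillators alike [6, 9]. The self-consistency equation is thus

$$
KG_s(i\Omega)=1,\qquad G_s(\lambda)=\frac1s\Big\langle\xi\, b\Big(\frac{\lambda-i\omega}s\Big)\Big\rangle . \tag{6}
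$$

For uncorrelated disorder $G_s\equiv0$, and there is no solution.

Dietert and Fernandez [9] showed that, in the classical Kuramoto model, instability of incoherence implies the existence of a partially locked state. We need this implication for signed couplings with no regularity, so we give a direct proof.

As $s\to0$, $G_s\to F/2$ locally uniformly in $\operatorname{Re}\lambda>0$. A root of Eq. (3) therefore persists as a root of $KG_{s_0}=1$ for some $s_0>0$. Consider the set

$$
\{(s,\lambda):\ s\ge s_0,\ \operatorname{Re}\lambda\ge0,\ KG_s(\lambda)=1\}. \tag{7}
$$

It is nonempty and closed. It is bounded because $|G_s(\lambda)|\le\langle\min(s^{-1},|\lambda-i\omega|^{-1})\rangle$.

Take a point of this set with the largest $s$. If $\operatorname{Re}\lambda>0$ there, Hurwitz's theorem would continue the root to larger $s$. So $\lambda=i\Omega$, and Eq. (6) is solved.

### A Lorentzian exception

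To see that the moment condition is sharp, reverse the symmetric example in Eq. (2), so that $\xi=\operatorname{sgn}(|\omega|-1)$. All moments of order $p<1$ are finite.

The boundary value of $F$ at $\lambda=iy$, attained in $L^2$, is $\pi\xi(y)g(y)+iJ(y)$. Partial fractions give

$$
J(y)=-\mathrm{PV}\!\int\frac{\xi(\omega)g(\omega)}{y-\omega}\,d\omega=\frac{2}{\pi(1+y^2)}\ln\Big|\frac{1+y}{1-y}\Big| .
$$

This function is odd, and it is positive for $y>0$.

By Eq. (5), $G_s(i\Omega)$ is the convolution of this boundary value with $\sigma(y)=\sqrt{(s^2-y^2)_+}/(\pi s^2)$. Since $\sigma$ decreases with $|y|$,

$$
\operatorname{Im}G_s(i\Omega)=\int_0^\infty J(y)\,[\sigma(y-\Omega)-\sigma(y+\Omega)]\,dy
$$

is nonzero whenever $\Omega\neq0$. At $\Omega=0$ we have $G_s(0)=\pi\langle\xi[\sigma(\omega)-\sigma(1)]\rangle\le0$.

Equation (6) thus has no solution at any $K$. By the preceding subsection, which used no moments, there is no growing mode either. This completes Result 1 and settles the first question.

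## Nearly Perfect Coherence

**Result 2.** *Suppose the correlation has finite order $n$. For every sufficiently large $K$, incoherence has a growing mode with rate of order $K^{1/(n+1)}$, and a coherent state exists. These states can be chosen so that $R\to1$ as $K\to\infty$.*

Let $x$ range over a compact subset of $\operatorname{Re}x\ge0$ that avoids $\pm i$. Expand $b(x-i\omega/s)$ to order $n$ in $\omega/s$. Because $b$ is bounded, and is analytic near each such $x$, the remainder is at most a constant times $\min(|\omega/s|^n,|\omega/s|^{n+1})$. Dominated convergence gives, uniformly in $x$ as $s\to\infty$,

$$
s^{n+1}G_s(sx)\longrightarrow Q(x)=\frac{i^nm_n}{\pi}\int_{-1}^1\frac{\sqrt{1-u^2}}{(x+iu)^{n+1}}\,du . \tag{8}
$$

The same expansion shows that $\frac K2F(K^{1/(n+1)}x)\to i^nm_n/(2x^{n+1})$ in $\operatorname{Re}x>0$. The equation $x^{n+1}=i^nm_n/2$ has a root in this half-plane. We saw this for $n=1$, and for $n\ge2$ neighboring roots are less than $\pi$ apart in angle. Hurwitz's theorem gives the growing mode.

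Since $Q(x)\sim i^nm_n/(2x^{n+1})$ at infinity, the same argument gives a point $x_0$ with $\operatorname{Re}x_0>0$ and $Q(x_0)=w>0$. Fix $\rho>\max(1,|x_0|)$ so that $|Q|<w/2$ on the arc $|x|=\rho$. Put $s_0=(Kw)^{1/(n+1)}$. For large $K$, Eq. (8) has two consequences:

- The equation $KG_{s_0}(s_0x)=1$ has a root near $x_0$.
- For every $s\ge s_0$, we have $|KG_s(\lambda)|<1$ on the arc $|\lambda|=\rho s$.

Now maximize $s$ over the part of the set (7) where $|\lambda|\le\rho s$. The maximizer cannot lie on the arc, so as before it lies on the imaginary axis. We obtain a coherent state with $s\ge s_0\to\infty$ and $|\Omega|<\rho s$.

For real $y$ with $|y|>1$, Eq. (8) shows that $Q(iy)$ is purely imaginary and nonzero. But $G_s(i\Omega)=1/K$ is real. Hence $\limsup|\Omega|/s\le1$. By the uniform continuity of $b$,

$$
R=\Big|\Big\langle b\Big(i\,\frac{\Omega-\omega}s\Big)\Big\rangle\Big|=|b(i\Omega/s)|+o(1)\longrightarrow1 .
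$$

This answers the second question.

## Coherence from Random Phases

We return to finite $N$, with initial phases $\theta_j$ independent and uniform. For a correlation of order $n$, define

$$
\Lambda=(K|m_n|)^{1/(n+1)},\qquad\kappa=\operatorname{sgn}m_n .
$$

The examples (2) have no finite mean, but the proof covers them with $n=1$. For the symmetric one, take $\Lambda=\sqrt K$ and $\kappa=-i$. For the asymmetric one, take $\kappa=-1$ and let $\Lambda$ be the large root of $\Lambda^2=(2K/\pi)\ln\Lambda$.

**Result 3.** *There are constants $r_n,C_n>0$, depending only on $n$, with the following property. Fix $\varepsilon>0$. For all sufficiently large $K$, and then all sufficiently large $N$, with probability at least $1-\varepsilon$:*

*(a) $R(t)\ge r_n$ at some time in $I=[0,\,C_n\Lambda^{-1}\ln N]$.*

*(b) If $n=1$, or if $n=2$ and $m_2<0$, then $R(t)\ge1-\varepsilon$ throughout a subinterval of $I$ of length $1/(\varepsilon\Lambda)$.*

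We first reduce Eq. (1) to $n+1$ equations with small errors. We then follow the escape from incoherence, and finally analyze the nonlinear stage.

### Reduced equations

Measure time in units of $1/\Lambda$, and put $h=KW/\Lambda$ and $\nu_j=\omega_j/\Lambda$. Then $\dot\phi_j=\nu_j+\operatorname{Im}(he^{-i\phi_j})$.

Let $c=\kappa i^n/2$. In every case above, some root of $\lambda^{n+1}=c$ has positive real part. Fix $a>0$ so that all such roots have $\operatorname{Re}\lambda>2a$, and set

$$
T=\frac{\ln N}a,\qquad D(t)=\int_0^te^{a(t-t')}|h(t')|\,dt' .
$$

We will take $C_n=1/a$. In this subsection $t\le T$ and $D(t)\le B$, where $B$ is any fixed number. Implied constants may depend on $B$.

For the path $h$ actually produced by Eq. (1), let $z(\nu,t)$ solve the Ott–Antonsen equation [10]

$$
\dot z=i\nu z+\tfrac12(h-\bar hz^2),\qquad z(\nu,0)=0. \tag{9}
$$

The solution is analytic in $\nu$, with $|z|\le1$ for $\operatorname{Im}\nu\ge0$. Its integral form is

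$$z=\frac12\int_0^te^{i\nu(t-t')}(h-\bar hz^2)\,dt'.$$

Differentiating in $\nu$ brings down powers of $t-t'$, which the weight in $D$ absorbs. Induction and Gronwall's inequality give

$$
\partial_\nu^kz=O(D),\qquad 0\le k\le n+1,\quad \operatorname{Im}\nu\ge0. \tag{10}
$$

Let $z_k(t)$ be the Taylor coefficients of $z$ at $\nu=0$. With $z_{-1}=0$, they satisfy exactly

$$
\dot z_k=iz_{k-1}+\tfrac12\Big(\delta_{k0}h-\bar h\sum_{l=0}^kz_lz_{k-l}\Big). \tag{11}
$$

For $D\le1$ and $k\le n$, the integral form also gives

$$
z_k=\frac{i^k}2y_k+O(D^3),\qquad y_k(t)=\int_0^t\frac{(t-t')^k}{k!}h(t')\,dt' . \tag{12}
$$

To connect $z$ with the finite system, introduce the free phases $\chi_j=\theta_j+\nu_jt$. Compare the empirical distribution of $(\chi_j,\omega_j,\xi_j)$ with the product of the uniform distribution and the limiting disorder distribution. Let $d_N$ be the supremum over $t\le T$ of their bounded-Lipschitz distance.

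At fixed $K$, $d_N\to0$ in probability. By tightness, it suffices to test functions $e^{im\chi}\psi(\omega,\xi)$ with $\psi$ continuous and compactly supported. For $m=0$, convergence is our assumption. For $m\neq0$, the empirical average has mean zero, variance $O(1/N)$, and a Lipschitz constant in $t$ independent of $N$. Chebyshev's inequality on a grid of $O(\ln N)$ times proves the claim.

Now consider a test oscillator driven by $h$, with frequency $\nu$ and free phase $\chi$ at time $t$. Its phase at time $t'\le t$ is $\chi-\nu(t-t')+\alpha(t')$, where

$$
\frac{d\alpha}{dt'}=\operatorname{Im}\big(h(t')\,e^{-i[\chi-\nu(t-t')+\alpha]}\big),\qquad\alpha(0)=0 .
$$

Gronwall's inequality bounds $\alpha$, $\partial_\chi\alpha$, and $\partial_\nu\alpha$ by $O(D(t))$. Hence $\Psi(\chi,\nu)=e^{i\phi(t)}-e^{i\chi}$ has bounded-Lipschitz norm $O(D)$. The bound is uniform in $h$, so the dependence of $h$ on the initial phases does no harm.

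The mean of $\Psi$ over $\chi$ is $z(\nu,t)$. Indeed, $e^{i\phi}$ obeys the differential equation in (9), whose flow is a Möbius map of the disk [11], so the mean value property applies. Therefore

$$
h=f+\frac K\Lambda\big[\langle\xi z(\omega/\Lambda,t)\rangle+O(d_ND)\big],\qquad f(t)=\frac K{\Lambda N}\sum_j\xi_je^{i\chi_j},
$$

and $Z=\langle z(\omega/\Lambda,t)\rangle+O(d_N)$.

For a correlation of order $n$, Taylor's theorem and Eq. (10) give

$$
\frac K\Lambda\langle\xi z(\omega/\Lambda,t)\rangle=\kappa z_n+O\Big(\frac{D}{|m_n|}\big\langle|\omega|^n\min(1,|\omega|/\Lambda)\big\rangle\Big).
$$

For the two Lorentzian examples, Poisson's formula and Eq. (10) show that $\langle\xi z(\omega/\Lambda,t)\rangle$ equals, respectively,

$$
2\int_{-1}^1g(\omega)z(\omega/\Lambda)\,d\omega-z(i/\Lambda)=-\frac{iz_1}\Lambda+O\Big(\frac D{\Lambda^2}\Big),
$$

$$
-\int_0^\infty g(\omega)[z(\omega/\Lambda)-z(-\omega/\Lambda)]\,d\omega=-\frac{2\ln\Lambda}{\pi\Lambda}z_1+O\Big(\frac D\Lambda\Big).
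$$

In all cases we conclude that

$$
h=\kappa z_n+f+O(\eta D),\qquad Z=z_0+O(\eta), \tag{13}
$$

where $\eta\to0$ in probability when first $N\to\infty$ and then $K\to\infty$. All dependence of the errors on the disorder is absorbed into $\eta$.

The term $f$ seeds the instability. In the same limit, in probability,

$$
\int_0^T|f|\,dt\to0,\qquad N|f(0)|\to\infty,\qquad\int_0^\infty e^{-at}\Big|\frac{f(t)}{f(0)}-1\Big|\,dt\to0. \tag{14}
$$

To see this, put $\tilde f=\sqrt N\Lambda f/K$. Its mean square is at most 1. By the central limit theorem, $\tilde f(0)$ tends to a complex Gaussian of variance $\langle\xi^2\rangle>0$. The mean square of $\tilde f(t)-\tilde f(0)$ tends to $\langle\xi^2|e^{i\omega t/\Lambda}-1|^2\rangle$, which is bounded and vanishes as $\Lambda\to\infty$. These facts and Markov's inequality give Eq. (14).

### Escape from incoherence

If Result 3 failed, we could select failing realizations, with $K,N\to\infty$, along which $\eta\to0$ and Eq. (14) holds. It is therefore enough to prove (a) and (b) along a subsequence of any deterministic sequence with these limits. Here $C$ denotes constants depending only on $n$, and inequalities hold far enough along the sequence.

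Fix a small $\delta\in(0,1)$. Let $\tau$ be the first time at which $\int_0^te^{2a(t-t')}|h(t')|\,dt'=\delta$, or $T$ if that comes earlier. For $t\le\tau$,

$$
D(t)\le\delta e^{-2a(\tau-t)}, \tag{15}
$$

and $h=f+O(D)$ by Eqs. (10) and (13).

Thus $\dot D\le CD+|f|$, and the first limit in Eq. (14) forces $\tau\to\infty$. The other two limits give

$$\int_0^1|h|\,dt\ge C^{-1}\int_0^1|f|\,dt\ge \frac1N.$$

Hence $e^{2a(\tau-1)}\le N$, so $\tau\le T/2+1$ and the level $\delta$ is reached.

Define the norm $\|u\|=\int_0^\tau e^{2a(\tau-t)}|u(t)|\,dt$. Then $\|h\|=\delta$ and $\|D\|\le\delta/a$. Put $p=h-cy_n$. Once $\eta\le\delta^2$, Eqs. (12) and (13) give $|p-f|\le C\delta^2D$, so

$$\|p-f\|\le C\delta^3 .$$

For each root of $\lambda^{n+1}=c$, let $X_\lambda=\sum_{k=0}^n\lambda^ky_k$. Direct substitution shows that

$$
\dot X_\lambda=\lambda X_\lambda+p,\qquad h=p+\frac1{n+1}\sum_\lambda\lambda X_\lambda . \tag{16}
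$$

Choose a root with $\operatorname{Re}\lambda>2a$. Then

$$e^{-\lambda\tau}X_\lambda(\tau)=\int_0^\tau e^{-\lambda t}p\,dt,\qquad |X_\lambda(\tau)|\le C\delta .$$

By Eq. (14), $f$ contributes $f(0)[1/\lambda+o(1)]$ to this integral. It follows that

$$
\|f\|\le C|f(0)|e^{2a\tau}\le C\delta e^{-(\operatorname{Re}\lambda-2a)\tau}+C\|p-f\|\le C\delta^3 .
$$

So $\|p\|\le C\delta^3$.

Next, integrate Eq. (16) forward from 0 for the roots with $\operatorname{Re}\lambda\le0$, and backward from $\tau$ for the others. In both cases $\|X_\lambda\|\le C(|X_\lambda(\tau)|+\|p\|)$. The second identity in Eq. (16) now gives

$$
\delta\le C\delta^3+C\max_{k\le n}|y_k(\tau)| .
$$

Let $M=\max_{t\le\tau}|y_0|$. Since $|y_0|\le D$, Eq. (15) gives $|y_0(t)|\le\sqrt{M\delta}\,e^{-a(\tau-t)}$. Each $y_k$ is an iterated integral of $y_0$, so $|y_k(\tau)|\le C\sqrt{M\delta}$.

For a sufficiently small $\delta$, depending only on $n$, we obtain $M\ge\delta/C$. Equation (12) then yields

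$$
\max_{t\le\tau}|z_0(t)|\ge \frac M2-C\delta^3\ge2r_n>0, \tag{17}
$$

with $r_n$ depending only on $n$. Together with Eq. (13), this proves (a).

### Approach to synchrony

Shift the origin of time to $\tau$. By Eqs. (10) and (15), $|z_k(t)|\le C\delta e^{2at}$ for $t\le0$. By Eqs. (13) and (14), $h-\kappa z_n\to0$ in $L^1$ on bounded intervals of $t\le0$.

The Arzelà–Ascoli theorem gives a subsequence converging locally uniformly on $(-\infty,0]$. The limit solves Eq. (11), for $k\le n$, with the exact closure

$$h=\kappa z_n ,$$

and it decays exponentially as $t\to-\infty$. It is not zero, because Eq. (15) keeps the maximum in Eq. (17) within a bounded distance of $\tau$. In particular $\int_{-\infty}^0|h|^2dt>0$.

Continue this limiting solution forward in time, and define

$$
V=\frac1{1-|z_0|^2},\qquad\text{so that}\qquad\dot V=V\operatorname{Re}(\bar hz_0).
$$

For $n=1$, Eq. (11) gives

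$$\frac d{dt}(V\bar z_0z_1)=\frac12\bar hz_1+i(V-1).$$

Since $\dot V=\operatorname{Re}(\kappa V\bar z_0z_1)$, we find

$$
\ddot V=\tfrac12|h|^2-(\operatorname{Im}\kappa)(V-1)\ \ge\ \tfrac12|h|^2 \tag{18}
$$

for each of $\kappa=1,-1,-i$.

For $n=2$ and $\kappa=-1$, let

$$
L=V\big(2\operatorname{Re}(\bar z_0z_2)+|z_1|^2\big)+2V^2\big[\operatorname{Re}(\bar z_0z_1)\big]^2 .
$$

This is the coefficient of $\nu^2$ in $-\ln(1-|z|^2)$ for real $\nu$. By Eq. (9), the time derivative of $-\ln(1-|z|^2)$ is $\operatorname{Re}(\bar hz)$. Hence $\dot L=\operatorname{Re}(\bar hz_2)=-|h|^2$. Using $V\operatorname{Re}(\bar z_0z_2)=-\dot V$, we find

$$
\dot V=\frac12\int_{-\infty}^t|h|^2dt'+\frac12V|z_1|^2+V^2\big[\operatorname{Re}(\bar z_0z_1)\big]^2 . \tag{19}
$$

In both cases $\dot V\ge\frac12\int_{-\infty}^t|h|^2dt'$, so $\operatorname{Re}(\bar hz_0)\ge0$. Equation (11) then gives $d|z_1|/dt\le1$ and, for $n=2$, $d|z_2|/dt\le|z_1|+\frac12|z_1|^2|z_2|$. The solution therefore exists for all time. Moreover $V$ grows at least linearly, so $|z_0(t)|$ increases to 1.

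It remains to transfer this to the finite system. Fix $t_1>0$ and choose $B>e^{at_1}(\delta+\int_0^{t_1}|h|\,dt)$, with $h$ taken from the limiting solution. Eventually $\tau+t_1\le T$.

As long as $D\le B$, Eqs. (11), (13), and (14) and Gronwall's inequality make the finite-$N$ coefficients converge to the limiting ones. This convergence in turn keeps $D<B$ on all of $[0,t_1]$. Hence $R\to|z_0|$ uniformly on that interval. Since $t_1$ is arbitrary, (b) follows, and the third question is answered.

## Discussion

We have shown that the coherence found in Ref. [3] does not depend on a favorable arrangement of the couplings. For frequencies with a finite mean, correlation is both necessary and sufficient for a coherent state at some coupling. Correlations of finite order, however weak, support states with $R$ arbitrarily close to 1.

For example, take Gaussian frequencies, make the central half of the population repulsive, and make the tails attractive. This correlation has order 2, so Result 2 applies. The inequality $G_s(0)\le0$ from the Lorentzian exception still holds, so the coherent states must be traveling waves. Thus a symmetric correlation can also produce traveling waves, and the same sign pattern can succeed or fail according to the tails of the frequency distribution.

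Several ingredients have precedents. The scaling $\lambda^{n+1}\propto K$ is the high-gain root-locus asymptote of control theory. Bootstrapping from linear to nonlinear instability is standard in kinetic theory [12], and Han-Kwan and Nguyen [13] obtained $\ln N$ escape times for suitably chosen configurations of Vlasov particles. Equations (18) and (19) allow us to continue past the escape and follow the population to near synchrony.

Some questions remain. We have not proved that the states in Results 1 and 2 are stable, and Result 3 controls a finite time window rather than the limit $t\to\infty$. For $n\ge3$, and for $n=2$ with $m_2>0$, we have shown only that random phases lead to $R\ge r_n$. Whether they also lead to near synchrony depends on the unstable manifold of Eq. (11) with $h=\pm z_n$, a system that no longer contains the disorder distribution.
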